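\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\Baire}{\mathcal{N}}
\newcommand{\Cantor}{2^{\omega}}
\newcommand{\Pw}{\mathcal{P}(\omega)}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\st}[1]{\lVert #1\rVert}
\newcommand{\up}{{\uparrow}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dom}{\operatorname{dom}}

\title{The Classification of Lifted Compactness and Overtness}
\author{Claude}
\date{Autonomous unpublished manuscript}

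\begin{document}
\maketitle

\begin{abstract}
Given a space $\Omega$ of truth values, call $\X$ $\Omega$-compact ($\Omega$-overt) if universal (existential) quantification over $\X$ preserves $\Omega$-valued predicates. De Brecht and Pauly showed that $\Delta^0_2$ truth values single out the Noetherian spaces among the quasi-Polish spaces. They asked which other topological properties arise in this way, and suggested those of Menger and Hurewicz.

We give the complete list for countably based $T_0$-spaces and all Borel $\Omega$ for which the two-point discrete space has the property. It consists of seven individual properties and one chain of length $\omega_1$, formed by the Noetherian spaces of stature below $\omega^{\omega^\varepsilon}$. Under the axiom of determinacy, the list remains complete for quasi-Polish spaces without the Borel assumption.

Two cases are of independent interest. Projection along a quasi-Polish space preserves $\Sigma^0_2$ iff every open subspace is Menger. Projection along a Noetherian space $\X$ maps the Hausdorff class $D_{2\beta}$ exactly onto $D_{2(\st{\X}\otimes\beta)}$, where $\st{\X}$ is the stature of $\X$.
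\end{abstract}

\section{Introduction}

\subsubsection*{Lifted compactness and overtness}

\begin{definition}
A \emph{space of truth values} is a represented space $\Omega$ with underlying set $\{\bot,\top\}$. It is \emph{Borel} if the names of $\bot$ and the names of $\top$ form Borel sets. A represented space $\X$ is \emph{$\Omega$-overt} if $\exists:\mathcal{C}(\X,\Omega)\to\Omega$ is continuous, and \emph{$\Omega$-compact} if $\forall:\mathcal{C}(\X,\Omega)\to\Omega$ is continuous.
\end{definition}

Here a map between represented spaces is continuous if it has a continuous realizer, that is, if it is computable relative to some oracle. For Sierpi\'nski space $\mathbb{S}$ we obtain overtness and compactness as in synthetic topology \cite{escardo,pauly}. The synthetic descriptive set theory of \name{Pauly} and \name{de Brecht} \cite{towards,lics} lifts both notions along an endofunctor $d$ by taking $\Omega=d\mathbb{S}$. The jump $'$ leads to $\Sigma^0_2$-predicates, the double jump $''$ to $\Sigma^0_3$-predicates, and the finite mindchange endofunctor $\nabla$ to $\Delta^0_2$-predicates.

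A few of the lifted notions have been identified. The $'$-overt Polish spaces are the $\sigma$-compact ones \cite{lics}. For quasi-Polish spaces \cite{quasipolish}, \name{de Brecht} and \name{Pauly} \cite{noetherian} proved that $\nabla$-compactness and $'$-compactness both amount to being Noetherian, and $''$-compactness to being finite. They then asked which further topological properties are lifted forms of compactness or overtness, and proposed the covering properties of Menger and Hurewicz as candidates \cite[Section 6]{noetherian}. We know of no later work on this question.

\subsubsection*{Noetherian spaces and their statures}
A space is Noetherian if its closed sets are well-founded under inclusion. The rank of the whole space in this order is its \emph{stature} $\st{\X}$, as defined by \name{Goubault-Larrecq} and \name{Laboureix} \cite{statures}. For a well partial order with the Alexandrov topology, this is the maximal order type (see \name{Blass} and \name{Gurevich} \cite{blass}). Ordinals of this kind were related to mindchange bounds in learning theory by \name{de Brecht} and \name{Yamamoto} \cite{yamamoto}.

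\subsubsection*{Covering properties}
A space $\X$ is \emph{Menger} if from any open covers $\mathcal{U}_0,\mathcal{U}_1,\ldots$ one can select finite $\mathcal{V}_n\subseteq\mathcal{U}_n$ such that each point lies in $\bigcup\mathcal{V}_n$ for some $n$. It is \emph{Hurewicz} if this can be achieved with ``almost all $n$'' in place of ``some $n$''. A subset of $\X$ is \emph{relatively compact} if every open cover of $\X$ has a finite subfamily covering that subset, and $\X$ is \emph{$\sigma$-relatively compact} if it is a countable union of such subsets. This property comes from the study of the Menger game \cite{scheepers,clontz}. Finally, we call $\X$ \emph{mildly compact} if it has no infinite partition into non-empty clopen sets.

\subsubsection*{Our contributions}
We answer the question of de Brecht and Pauly by listing all properties that occur.

\begin{theorem}
\label{theo:main}
Let $\Omega$ be a Borel space of truth values such that the two-point discrete space is $\Omega$-overt. Then among the countably based $T_0$-spaces, the $\Omega$-overt ones form one of the following families:
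\begin{enumerate}
\item the Noetherian spaces of stature below $\omega^{\omega^\varepsilon}$, for some $\varepsilon<\omega_1$ (for $\varepsilon=0$, the finite spaces);
\item the sober Noetherian spaces;
\item the countable compact spaces;
\item the countable spaces;
\item the compact spaces;
\item the mildly compact spaces;
\item the spaces whose open subspaces are all $\sigma$-relatively compact;
\item all spaces.
\end{enumerate}
Each of these families occurs. The same holds with $\Omega$-compactness in place of $\Omega$-overtness.
\end{theorem}

The assumption on the two-point space says that disjunction (for compactness: conjunction) is continuous on $\Omega$. It holds for $d\mathbb{S}$ whenever $d$ preserves binary products \cite{towards}. Theorem \ref{theo:table} tells which family belongs to which $\Omega$. Theorem \ref{theo:ad} shows that under the axiom of determinacy, non-Borel truth values yield no further families of quasi-Polish spaces.

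For quasi-Polish spaces, the seventh family consists of those spaces whose open subspaces are all Menger, or equivalently all Hurewicz (Theorem \ref{theo:menger}). Thus $'$-overtness is related to the Menger property as being Noetherian is related to compactness. The Menger property itself is not on the list. The first family comes from an exact formula for the cost of eliminating a quantifier over a Noetherian space (Theorem \ref{theo:exact}), which makes the quantifier elimination of \cite{noetherian} quantitative.

\subsubsection*{Structure of the article}
Section \ref{sec:background} fixes notation and states the results we rely on. Section \ref{sec:menger} treats $\Sigma^0_2$-predicates. Section \ref{sec:mindchanges} introduces the remaining truth values that matter and proves lower bounds for projections, and Section \ref{sec:noetherian} deals with Noetherian spaces. Theorem \ref{theo:main} is proved in Section \ref{sec:classification}. In Section \ref{sec:ad} we go beyond the Borel case.

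\section{Background}
\label{sec:background}

\subsubsection*{Classes of predicates}
From now on, $\X$ and $\Y$ are countably based $T_0$-spaces, $\X$ is non-empty, and $Z$ is an arbitrary subspace of Baire space $\Baire$. For classical descriptive set theory we refer to \cite{kechris}.

We view $\Y$ as a subspace of the Scott domain $\Pw$; the quasi-Polish spaces are the $\Pi^0_2$-subspaces \cite{quasipolish}. The standard representation $\delta=\delta_\Y$ sends $p$ to $\{n\mid\exists i\ p(i)=n+1\}$, provided that this set is a point of $\Y$. It is continuous and open, and its fibres are Polish. For a finite word $w$, let $O_w=\delta[w\Baire]$. If $p$ names a point of $O_w$, then $wp$ names the same point.

A space of truth values $\Gamma$ determines the collection $\Gamma(\Y)$ of those $P\subseteq Y$ whose characteristic function $\Y\to\Gamma$ is continuous. We identify $\Gamma$ with this assignment and call it a \emph{class}. Classes are closed under continuous preimages, and $P\in\Gamma(\Y)$ iff $\delta^{-1}(P)\in\Gamma(\dom\delta)$. Hence inclusions between classes can be checked on subspaces of $\Baire$. Classes are also \emph{local}: if $P\cap U\in\Gamma(U)$ for all $U$ in an open cover of $Z$, then $P\in\Gamma(Z)$, because the cover can be refined to a clopen partition.

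Exchanging $\bot$ and $\top$ gives the dual class $\Gamma^c$. By taking tuples of names, we obtain the class $\Gamma\cap\Gamma'$, the class $\Gamma\vee\Gamma'$ of unions of a $\Gamma$-set and a $\Gamma'$-set, and the class $\Gamma_\sigma$ of countable unions of $\Gamma$-sets. These operations preserve being Borel. For $\emptyset\neq A\subsetneq\Baire$, let $[A]$ be the class of continuous preimages of $A$. We call $G\in\Gamma(\Baire\times\Baire)$ \emph{universal} if, for every $Z$, each set in $\Gamma(Z)$ is the trace on $Z$ of some section $G_p$. Then $\Gamma=[G]$, and diagonalization shows that $\Gamma\not\subseteq\Gamma^c$.

The Borel classes $\Sigma^0_\xi$ and the difference classes $D_\alpha(\Sigma^0_\xi)$ have universal sets. By a theorem of \name{de Brecht} \cite{quasipolish}, building on \name{Saint Raymond} \cite{saintraymond}, their definition through names agrees on every $\Y$ with the topological definition. In particular, $\Sigma^0_2(\Y)$ consists of the countable unions of locally closed sets. We write $D_\alpha$ for $D_\alpha(\Sigma^0_1)$.

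For $P\subseteq X\times Y$, let $\exists P\subseteq Y$ be its projection. Let $\exists^\X\Gamma$ consist of the sets $\exists P$ with $P\in\Gamma(\X\times Z)$.

\begin{observation}
\label{obs:basic}
$\X$ is $\Omega$-overt iff $\exists^\X\Omega\subseteq\Omega$, and it is $\Omega$-compact iff it is $\Omega^c$-overt. The two-point discrete space is $\Omega$-overt iff $\Omega\vee\Omega=\Omega$, and in this case all finite spaces are $\Omega$-overt.
\begin{proof}
The first claim follows by currying, where for the backward direction $Z$ is the set of names of $\mathcal{C}(\X,\Omega)$. The second is de Morgan's law. For the rest, use locality and the fact that $\exists P$ is the union of the sections $P_x$.
\end{proof}
\end{observation}

We need the lemma of \name{Wadge} \cite{wadge} in a form that allows partial representations.

\begin{lemma}
\label{lem:wadge}
Let $\Gamma$ and $\Omega$ be Borel classes, or arbitrary classes if determinacy is assumed. If $\Gamma\not\subseteq\Omega$, then $\Omega^c\subseteq[B]$ for some $B\in\Gamma(\Baire)$. In particular, $\Omega\subseteq\Gamma^c$.
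\begin{proof}
Player I plays $p\in\Baire$, and Player II, who may pass, plays $q$. Player II wins if $p$ is not a $\Gamma$-name, or if $q$ is infinite and is an $\Omega$-name of the value named by $p$. This game is determined. A winning strategy for II would show $\Gamma\subseteq\Omega$. A winning strategy for I gives a continuous map $f$ from all of $\Baire$ to $\Gamma$-names, such that $f(q)$ and $q$ name opposite values whenever $q$ is an $\Omega$-name. Take $B=\{q\mid f(q)\text{ names }\top\}$.
\end{proof}
\end{lemma}

\subsubsection*{Noetherian spaces}
All subsets of a Noetherian space are compact. So if $\X$ is Noetherian, its open sets are finite unions of basic ones. It therefore has countably many open sets and, being $T_0$, countably many points. We write $\oplus$ and $\otimes$ for the natural sum and product of ordinals, while $2\beta$ is the ordinary product $2\cdot\beta$.

\begin{theorem}[\name{de Brecht} \& \name{Pauly} \cite{noetherian}]
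\label{theo:dbp}
A Noetherian space $\X$ is quasi-Polish iff it is sober. In this case, each cover of $\X$ by $\Delta^0_2$-sets has a finite subcover.
\end{theorem}

\begin{theorem}[\name{Goubault-Larrecq} \& \name{Laboureix} \cite{statures}]
\label{theo:gll}
Let $\X$ and $\Y$ be Noetherian. Then $\X\times\Y$ is Noetherian of stature $\st{\X}\otimes\st{\Y}$. Moreover, as $\X$ is countably based, it has a chain of closed sets of order type $\st{\X}+1$.
\end{theorem}

\section{Menger spaces and $'$-overtness}
\label{sec:menger}

\begin{theorem}
\label{theo:menger}
$\X$ is $\Sigma^0_2$-overt iff each of its open subspaces is $\sigma$-relatively compact. For quasi-Polish $\X$, this holds iff each open subspace is Menger, and iff each open subspace is Hurewicz.
\end{theorem}

We first consider closed predicates. For $X\subseteq\Pw$, let $\up X=\{z\mid\exists x\in X\ x\subseteq z\}$, regarded as a subspace of Cantor space $\Cantor$. The idea of transferring covering properties to such upward closures is taken from \name{Zdomskyy} \cite{zdomskyy}.

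\begin{lemma}
\label{lem:menger}
Conditions 1--3 below are equivalent. For quasi-Polish $\X$, all six are equivalent.
\begin{enumerate}
\item $\exists^\X\Pi^0_1\subseteq\Sigma^0_2$.
\item $\up X$ is $\sigma$-compact.
\item $\X$ is $\sigma$-relatively compact.
\item $\X$ is Hurewicz.
\item $\X$ is Menger.
\item Some analytic subset of $\Baire$ is not in $\exists^\X\Pi^0_1$.
\end{enumerate}
\begin{proof}
\begin{description}
\item[$1.\Rightarrow 2.$] The set $\{(x,z)\mid x\subseteq z\}$ is closed in $\X\times\Cantor$, and its projection is $\up X$.
\item[$2.\Rightarrow 3.$] An open cover of $\X$ extends to a family of Scott-open sets. These cover $\up X$ and are open in $\Cantor$. So $K\cap X$ is relatively compact in $\X$ for each compact $K\subseteq\up X$.
\item[$3.\Rightarrow 1.$] Let $X=\bigcup_nB_n$ with $B_n$ relatively compact, and let $P$ be the complement of a union of open rectangles $U_i\times V_i$. Then $z\notin\exists P$ iff for each $n$ there is a finite $I$ with $B_n\subseteq\bigcup_{i\in I}U_i$ and $z\in\bigcap_{i\in I}V_i$. This condition is $\Pi^0_2$.
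\item[$3.\Rightarrow 4.$] Choose $\mathcal{V}_n$ so that it covers $B_0\cup\dots\cup B_n$.
\end{description}
The implications $4.\Rightarrow 5.$ and $1.\Rightarrow 6.$ are clear. Now let $\X$ be quasi-Polish and assume that 2.\ fails. As $\up X$ is analytic, Hurewicz's theorem \cite[21.18]{kechris} provides a Cantor set $C\subseteq\Cantor$ such that $C\setminus\up X$ is countable and dense in $C$. Then $C\cap\up X$ is a closed copy of $\Baire$ in $\up X$, so $\up X$ is not Menger.

To refute 5., let $\mathcal{U}_n$ be covers of $\up X$ by open subsets of $\Cantor$ which witness this. Each $\up\{x\}$ is compact, and is the intersection of the compact sets $\up\{s\}$ for finite $s\subseteq x$. Hence the sets $\{x\in X\mid\up\{x\}\subseteq\bigcup\mathcal{F}\}$, for finite $\mathcal{F}\subseteq\mathcal{U}_n$, form an open cover of $\X$. A Menger selection from these covers would give one from the $\mathcal{U}_n$.

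To refute 6., let $Z$ be the Vietoris space of compact subsets of $C$, which embeds into $\Baire$. Let $P=\{(x,K)\mid K\cap\up\{x\}\neq\emptyset\}$. By compactness, $(x,K)\notin P$ iff $K$ misses $\up\{s\}$ for some finite $s\subseteq x$. So $P$ is closed in $\X\times Z$. The complement of $\exists P$ is $\{K\mid K\subseteq C\setminus\up X\}$, which is $\Pi^1_1$-complete \cite[Section 27.B]{kechris}. Since $\exists^\X\Pi^0_1$ is closed under continuous preimages, it contains all analytic subsets of $\Baire$.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theo:menger}]
The $\Sigma^0_2$-subsets of $\X\times Z$ are the countable unions of sets that are closed in some open rectangle $U\times V$. So $\X$ is $\Sigma^0_2$-overt iff $\exists^U\Pi^0_1\subseteq\Sigma^0_2$ for each non-empty open $U\subseteq X$. Open subspaces of quasi-Polish spaces are quasi-Polish, so Lemma \ref{lem:menger} gives both claims.
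\end{proof}

The characterization by $\sigma$-compactness in \cite{lics} does not extend beyond Polish spaces, even if the Hausdorff axiom is kept.

\begin{example}
There is a Hausdorff quasi-Polish space that is $\Sigma^0_2$-overt but not $\sigma$-compact.
\begin{proof}
Inside the $k$-th rational subinterval of $[0,1]$, let $F_k$ be the range of a strictly increasing sequence. Let $\X$ be $[0,1]$ with the topology refined by making each $F_k$ closed. Each $F_k$ is locally closed in $[0,1]$, so $t\mapsto(t,\{k\mid t\notin F_k\})$ embeds $\X$ as a $\Pi^0_2$-subspace of $[0,1]\times\Pw$. The sets $F_k$ are infinite, closed and discrete in $\X$. Hence the compact subsets of $\X$ are closed and nowhere dense in $[0,1]$, and $\X$ is not $\sigma$-compact.

Let $F=\bigcup_kF_k$. A basic open set $U=V\setminus(F_0\cup\dots\cup F_k)$, with $V$ Euclidean open, is a countable union of Euclidean compact sets $K$. Given a cover of $U$ by basic open sets, finitely many of their Euclidean parts cover $K$, and then the corresponding basic sets cover $K\setminus F$. As $F$ is countable, $U$ is $\sigma$-relatively compact. The same follows for all open sets.
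\end{proof}
\end{example}

\section{Mindchanges over a base}
\label{sec:mindchanges}

\subsection{The classes $\M_\alpha$}
The following classes are separated unions and differences in the sense of \name{Wadge} and \name{Louveau} \cite{wadge,louveau}, together with their ambiguous parts. We describe them in a way that suits non-Hausdorff spaces.

\begin{definition}
A \emph{proper base} $\B$ is a sequence of classes $\Lambda_n$ that have universal sets, are closed under countable unions, and satisfy $\Lambda_n,\Lambda_n^c\subseteq\Lambda_{n+1}$. A set $P$ is \emph{simple on} a subspace $E$ if $P\cap E\in\Lambda_n(E)$ for some $n$. We also admit the \emph{trivial base}, for which $P$ is simple on $E$ if $P\cap E\in\{\emptyset,E\}$. Let $\Sigma_\B$ be the class of countable unions of simple sets if $\B$ is proper, and $\Sigma^0_2$ if $\B$ is trivial.
\end{definition}

For a countable limit ordinal $\lambda$, a strictly increasing sequence of ordinals $\eta_n\geq1$ with supremum $\lambda$ gives the proper base $(\Sigma^0_{\eta_n})_n$, which we denote by $\Sigma^0_{<\lambda}$. Other proper bases will only occur in Section \ref{sec:ad}. For a proper base, the simple sets form a Boolean algebra containing the open sets. For every base, $\Sigma_\B$ has a universal set, and taking the union of the sections shows:
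\begin{equation}
\label{eq:sections}
\text{If $E$ is countable and $P\subseteq E\times T$ is simple on $E\times T$, then $\exists P$ is simple on $T$.}
\end{equation}

\begin{definition}
A \emph{counter} on $\Y$ is a function $c:Y\to\omega_1$ such that each $y$ has a neighbourhood $U$ on which $c\leq c(y)$. Given a base, $c$ is a \emph{counter for} $P\subseteq Y$ if $U$ can be chosen such that $P$ is simple on $U\cap\{c=c(y)\}$. For $1\leq\alpha<\omega_1$, let
\begin{itemize}
\item $P\in\M_\alpha$ if $P$ has a counter $c<\alpha$;
\item $P\in\M^\bot_\alpha$ if $P$ has a counter $c\leq\alpha$ with $c<\alpha$ on $P$;
\item $P\in\M^\top_\alpha$ if $P$ has a counter $c\leq\alpha$ with $c<\alpha$ on $Y\setminus P$.
\end{itemize}
Let $P$ be in $\M_\infty$, $\M^\bot_\infty$ or $\M^\top_\infty$ if $Y$, $P$ or $Y\setminus P$, respectively, is covered by countably many locally closed sets on each of which $P$ is simple.
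\end{definition}

A counter bounds the mindchanges still available to someone who guesses simple descriptions of $P$. Note that $\M^\top_\alpha$ is dual to $\M^\bot_\alpha$, and that $\M^\bot_\alpha\subseteq\M_{\alpha+1}\subseteq\M_\infty$ for $\alpha<\omega_1$. Over the trivial base,
\[\M_1=\Delta^0_1,\quad\M_1^\bot=\Sigma^0_1,\quad\M_2^\bot=D_2,\quad\M_\infty=\Delta^0_2,\quad\M_\infty^\bot=\Sigma^0_2,\]
where $D_2$ consists of the locally closed sets. The second half of the next proof follows the method of \cite{saintraymond,quasipolish}; see also \name{Selivanov} \cite{selivanov}.

\begin{lemma}
\label{lem:classes}
For $\alpha\in[1,\omega_1)\cup\{\infty\}$, the collections $\M_\alpha^\bot$, $\M_\alpha^\top$ and $\M_\alpha$ are classes, and they are Borel if the base is. Moreover, $\M_\alpha=\M_\alpha^\bot\cap\M_\alpha^\top$, and $\M_\alpha^\bot$ has a universal set.
\begin{proof}
The minimum of two counters for $P$ is a counter for $P$. This gives $\M_\alpha=\M_\alpha^\bot\cap\M_\alpha^\top$ for countable $\alpha$, and for $\alpha=\infty$ the equation is clear. So it suffices to treat $\M_\alpha^\bot$, which is evidently closed under continuous preimages.

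\emph{Subspaces of $\Baire$.} Let $\alpha<\omega_1$, and let $c$ witness $P\in\M^\bot_\alpha(Z)$. For $\beta<\alpha$, partition $\{c\leq\beta\}$ into open sets $U_{\beta,n}$ such that $P$ agrees on $U_{\beta,n}\cap\{c=\beta\}$ with a simple set $B_{\beta,n}\subseteq Z$. By inserting empty pieces we can arrange that $B_{\beta,n}\in\Lambda_n$, or, for the trivial base, that $B_{\beta,n}$ is $\emptyset$ for even $n$ and $Z$ for odd $n$. Then
\[P=\bigcup_{\beta<\alpha,\,n}\Big((B_{\beta,n}\cap U_{\beta,n})\setminus\bigcup_{\gamma<\beta,\,m}U_{\gamma,m}\Big).\]
Conversely, each set of this form, where the $U_{\beta,n}$ are open and pairwise disjoint for fixed $\beta$, is in $\M_\alpha^\bot$. Likewise, $\M_\infty^\bot(Z)$ consists of the sets $\bigcup_nB_n\cap S_n$ with $B_n$ as above and pairwise disjoint $S_n\in\Sigma^0_2$. Now take families of subsets of $\Baire\times\Baire$ that are universal for the families $(B_{\beta,n})$ and $(U_{\beta,n})$, or $(B_n)$ and $(S_n)$. Enforce disjointness by the generalized reduction property of $\Sigma^0_1$ or $\Sigma^0_2$ \cite[22.16]{kechris}. This does not change traces of sections that were already disjoint. So the formulas define a universal set $G$, and $\M^\bot_\alpha$ agrees with $[G]$ on all $Z$.

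\emph{General spaces.} It remains to show that $\widetilde P=\delta^{-1}(P)\in\M_\alpha^\bot(\dom\delta)$ implies $P\in\M_\alpha^\bot(\Y)$. For any $F\subseteq Y$, the map $p\mapsto wp$ shows:
\begin{equation}
\label{eq:prefix}
\text{If $\widetilde P$ is simple on $w\Baire\cap\delta^{-1}(F)$, then $P$ is simple on $O_w\cap F$.}
\end{equation}
Given a counter $\tilde c$ for $\widetilde P$, let $c(y)$ be its minimum on $\delta^{-1}(y)$. Fix $y$ and a name $p$ of $y$ with $\tilde c(p)=c(y)=\beta$. Choose a prefix $w$ of $p$ such that $\tilde c\leq\beta$ on $w\Baire\cap\dom\delta$ and $\widetilde P$ is simple on $w\Baire\cap\{\tilde c=\beta\}$. Then $c\leq\beta$ on $O_w$, and (\ref{eq:prefix}) applies to $F=\{c=\beta\}$. So $c$ is a counter for $P$, and it inherits the required bounds.

For $\alpha=\infty$, cover $\widetilde P$ by countably many closed subsets $C_k$ of $\dom\delta$ on which it is simple. By (\ref{eq:prefix}), $P$ is simple on each of the locally closed sets $O_w\setminus\delta[w\Baire\setminus C_k]$. These cover $P$, by the Baire category theorem applied to the fibres of $\delta$.
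\end{proof}
\end{lemma}

Since $\M_\alpha^\bot\subseteq\M_{\alpha+1}$ and $\M_\infty^\bot\subseteq\Sigma_\B$, the existence of universal sets yields
\begin{equation}
\label{eq:strict}
\M_{\alpha+1}\not\subseteq\M_\alpha^\top\qquad\text{and}\qquad\Sigma_\B\not\subseteq\M_\infty^\top.
\end{equation}

\subsection{Lower bounds for projections}

\begin{lemma}
\label{lem:lower}
Let $\B$ be a base.
\begin{enumerate}
\item If $\X$ is infinite, then $\Sigma^0_3\subseteq\exists^\X D_2(\Sigma^0_2)$, and $\Sigma^0_{\xi+1}\subseteq\exists^\X\Pi^0_\xi$ for $\xi\geq3$. For proper $\B$, also $\Sigma_\B\subseteq\exists^\X\M_\infty^\bot$.
\item If $\X$ is not Noetherian, then $\Sigma_\B\subseteq\exists^\X\M_3$.
\item If $\X$ is not compact, then $\Sigma^0_2\subseteq\exists^\X\Pi^0_1$. For proper $\B$, also $\Sigma_\B\subseteq\exists^\X\M_1$.
\item If $\X$ is not both sober and Noetherian, then $\Sigma_\B\subseteq\exists^\X\M_\infty$ and $\Sigma^0_3\subseteq\exists^\X\Pi^0_2$.
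\end{enumerate}
\begin{proof}
In each case we find pairwise disjoint non-empty locally closed sets $L_n\subseteq X$. Let $L=\bigcup_nL_n$. Given sets $A_n\subseteq Z$, put
\[P=\bigcup_nL_n\times A_n=(L\times Z)\setminus\bigcup_nL_n\times(Z\setminus A_n),\qquad\text{so that}\quad\exists P=\bigcup_nA_n.\]
\begin{enumerate}
\item By the $T_0$-axiom, an infinite locally closed set splits into two non-empty locally closed sets, one of which is infinite. Iterating this gives the $L_n$. If the $A_n$ are $\Pi^0_2$, $\Pi^0_\xi$ or simple, then $P$ is in $D_2(\Sigma^0_2)$, $\Pi^0_\xi$ or $\M^\bot_\infty$, respectively.
\item Take open sets $\emptyset=U_0\subsetneq U_1\subsetneq\cdots$ and let $L_n=U_{n+1}\setminus U_n$. If $\B$ is proper and the $A_n$ are simple, then $P$ is simple on each $U_n\times Z$, so $P\in\M_1^\bot$. If the $A_n$ are closed and increasing, then $P$ is closed in the open set $L\times Z$, so $P\in D_2$.
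\item Proceed as in 2., with the $U_n$ covering $X$.
\item If the $L_n$ cover $X$, then $P\in\Pi^0_2$ for $A_n\in\Pi^0_2$, and $P\in\M_\infty$ for simple or closed $A_n$. So we only need an infinite partition of $X$ into locally closed sets. If $\X$ is not Noetherian, add $X\setminus L$ to the sets from 2. Otherwise $\X$ is countable and has an irreducible closed set $C=\{x_0,x_1,\ldots\}$ that is not the closure of a point. The closures of the sets $\{x_i\mid i<n\}$ are proper subsets of $C$ with union $C$. Use their successive differences and $X\setminus C$, and discard empty pieces.\qedhere
\end{enumerate}
\end{proof}
\end{lemma}

\begin{lemma}
\label{lem:uncountable}
If $\X$ is uncountable, then $\exists^\X\Pi^0_2$ contains a non-Borel subset of $\Cantor$ or of $\Baire$.
\begin{proof}
The diagonal $\{(x,z)\mid x=z\}$ is $\Pi^0_2$ in $\X\times\Cantor$ and projects to $X$. So we may assume that $X$ is Borel in $\Cantor$, and hence contains a Cantor set $K$. Let $(W_k)_k$ list the non-empty clopen subsets of $K$. As $W_k$ is uncountable, it is not a Noetherian subspace of $\X$. Choose $U_k$ open in $\X$ such that $U_k\cap W_k$ is not compact in $\X$. Then $U_k\cap W_k$ is not closed in $\Cantor$.

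Refine the Cantor topology on $K$ by making the closed sets $K\setminus U_k$ open. The resulting topology $\tau$ is Polish \cite[13.2, 13.3]{kechris}. The two topologies agree on each $\tau$-compact set. Such a set therefore contains no $W_k$, and is closed and nowhere dense in the Cantor set $K$. So $(K,\tau)$ is not $\sigma$-compact, and contains a closed copy of $\Baire$ \cite[7.10]{kechris}. Hence every analytic subset of $\Baire$ is the projection of a closed subset of $(K,\tau)\times\Baire$. Such a set is $\Pi^0_2$ in $\X\times\Baire$, since $K$ is $\Pi^0_2$ in $\X$ and $\tau$ has a countable basis of traces of Boolean combinations of open subsets of $\X$.
\end{proof}
\end{lemma}

\section{Quantification over Noetherian spaces}
\label{sec:noetherian}

\begin{theorem}
\label{theo:exact}
If $\X$ is Noetherian and $1\leq\beta<\omega_1$, then $\exists^\X D_{2\beta}=D_{2(\st{\X}\otimes\beta)}$.
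\end{theorem}

This rests on the following lemma, which turns counters on $\X\times\Y$ into counters on $\Y$.

\begin{lemma}
\label{lem:counters}
Let $\X$ be Noetherian, let $1\leq\beta<\omega_1$ and $\sigma=\st{\X}\otimes\beta$.
\begin{enumerate}
\item Each counter on $\X$ takes finitely many values. The counters on $\X$ are well-founded in the pointwise order, and $h\leq\beta$ implies $\rk h\leq\sigma$.
\item There is a strictly increasing chain $(h_\gamma)_{\gamma\leq\sigma}$ of counters $h_\gamma\leq\beta$ on $\X$.
\item If $c$ is a counter on $\X\times\Y$, then each $y\in Y$ has a neighbourhood $V$ with $c(\cdot,y')\leq c(\cdot,y)$ for all $y'\in V$. In particular, $y\mapsto\rk c(\cdot,y)$ is a counter.
\end{enumerate}
\begin{proof}
If a counter $h$ took infinitely many values, the open sets $\{h\leq\eta\}$ would contain an infinite ascending chain. Equip $\beta$ with the topology of final segments, so that it is Noetherian of stature $\beta$. Then $h\mapsto\{(x,\eta)\mid\eta<h(x)\}$ is an order isomorphism from the counters $h\leq\beta$ onto the closed subsets of $\X\times\beta$. So 1.\ and 2.\ follow from Theorem \ref{theo:gll}. For 3., let $\eta$ range over the finitely many values of $h=c(\cdot,y)$, and apply the tube lemma to the compact set $\{h\leq\eta\}\times\{y\}$ inside the open set $\{c\leq\eta\}$.
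\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theo:exact}]
By definition, $D_{2\beta}$ consists of the sets $\{c\text{ is odd}\}$ for counters $c\leq2\beta$. These are exactly the sets $\{a<b\}$ for counters $a\leq b\leq\beta$. Indeed, we pass from $(a,b)$ to $c=\min(2b,2a+1)$, and from $c$ to $(a,b)$ by halving and rounding down and up.

Let $\sigma=\st{\X}\otimes\beta$. For counters $a\leq b\leq\beta$ on $\X\times Z$, the projection of $\{a<b\}$ is $\{z\mid\rk a(\cdot,z)<\rk b(\cdot,z)\}$. By Lemma \ref{lem:counters}, this set is in $D_{2\sigma}$. Conversely, let $a\leq b\leq\sigma$ be counters on $Z$. Then $a'(x,z)=h_{a(z)}(x)$ and $b'(x,z)=h_{b(z)}(x)$ are counters with $a'\leq b'\leq\beta$, and $\{a'<b'\}$ projects to $\{a<b\}$.
\end{proof}

\begin{corollary}
Let $\X$ be quasi-Polish. The projections of the locally closed subsets of $\X\times\Baire$ are exactly
\begin{enumerate}
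\item the $D_{2\st{\X}}$-sets, if every open subspace of $\X$ is compact;
\item the $\Sigma^0_2$-sets, if every open subspace is Menger, but some is not compact;
\item the analytic sets, otherwise.
\end{enumerate}
\begin{proof}
Use Theorems \ref{theo:exact} and \ref{theo:menger}, and apply Lemma \ref{lem:lower} (3) and Lemma \ref{lem:menger} to open subspaces.
\end{proof}
\end{corollary}

Over an arbitrary base we have the following bounds.

\begin{lemma}
\label{lem:upper}
Let $\X$ be Noetherian and let $c$ be a counter for $P\subseteq X\times Y$. Then $q(y)=\rk c(\cdot,y)$ is a counter for $\exists P$.
\begin{proof}
Fix $y$ and let $h=c(\cdot,y)$. For each $x$, choose an open rectangle $U_x\times V_x$ around $(x,y)$ such that $P$ is simple on $(U_x\times V_x)\cap\{c=h(x)\}$. The finitely many level sets of $h$ are compact, so finitely many of the sets $E_x=U_x\cap\{h=h(x)\}$ cover $X$. Let $V$ be the intersection of the corresponding $V_x$ with the neighbourhood from Lemma \ref{lem:counters} (3), and let $T=V\cap\{q=q(y)\}$. For $y'\in T$, the counter $c(\cdot,y')$ is below $h$ and has the same rank, so it equals $h$. Thus $P$ is simple on each of the finitely many sets $E_x\times T$. By (\ref{eq:sections}), $\exists P$ is simple on $T$.
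\end{proof}
\end{lemma}

The classes $\M_\alpha$ are closed under complements, so alternating the quantifiers costs nothing extra.

\begin{corollary}
Let $\X_1,\ldots,\X_k$ be Noetherian, $\beta\geq1$ and $P\in\M_{\beta+1}(\X_1\times\dots\times\X_k\times\Y)$. Any string of universal and existential quantifiers over $\X_1,\ldots,\X_k$ turns $P$ into a set in $\M_{\sigma+1}(\Y)$, where $\sigma=\st{\X_1}\otimes\dots\otimes\st{\X_k}\otimes\beta$.
\end{corollary}

\begin{lemma}
\label{lem:sharp}
If $\X$ is Noetherian, $\beta\geq1$ and $\sigma=\st{\X}\otimes\beta$, then $\M_\sigma\subseteq\exists^\X\M_{2\beta+1}$.
\begin{proof}
Let $q<\sigma$ be a counter for $Q\subseteq Z$. On $\X\times Z$, define the counters $a(x,z)=h_{q(z)}(x)$, $b(x,z)=h_{q(z)+1}(x)$ and $c=\min(2b,2a+1)\leq2\beta$. Let $P=\{a<b\}\cap(X\times Q)$. As the chain $(h_\gamma)$ is strictly increasing, $\exists P=Q$. We check that $c$ is a counter for $P$.

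The even levels of $c$ do not meet $P$. Suppose that $c(x,z)=2\eta+1$, so that $h_{q(z)}(x)=\eta$. Choose a neighbourhood $V$ of $z$ such that $q\leq q(z)$ on $V$ and $Q$ is simple on $T=V\cap\{q=q(z)\}$. Consider a point $(x',z')$ of the neighbourhood $\{h_{q(z)}\leq\eta\}\times V$ with $c(x',z')=2\eta+1$. Then
\[h_{q(z')+1}(x')=b(x',z')>\eta\geq h_{q(z)}(x').\]
This forces $q(z')+1>q(z)$, and hence $z'\in T$. Moreover, $(x',z')\in P$ iff $z'\in Q$. So $P$ is simple on the set of these points.
\end{proof}
\end{lemma}

\begin{proposition}
\label{prop:limit}
Let $\alpha<\omega_1$ be a limit ordinal, and let $\Omega$ be $\M_\alpha$ or $\M_\alpha^\top$ over any base. Then $\X$ is $\Omega$-overt iff it is Noetherian and $\st{\X}\otimes\beta<\alpha$ for all $\beta<\alpha$.

The two-point discrete space satisfies this iff $\alpha=\omega^\gamma$ for some $\gamma\geq1$. If in this case $\omega^\varepsilon$ is the last term in the Cantor normal form of $\gamma$, then the condition on the stature is equivalent to $\st{\X}<\omega^{\omega^\varepsilon}$.
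\begin{proof}
Let $\X$ be $\Omega$-overt. It is Noetherian by Lemma \ref{lem:lower} (2) and (\ref{eq:strict}). Suppose that $\st{\X}\otimes\beta\geq\alpha$ for some $\beta<\alpha$. Replacing $\beta$ by $\beta+1$ makes the inequality strict. As $2\beta+1<\alpha$, Lemma \ref{lem:sharp} gives $\M_{\alpha+1}\subseteq\Omega$, contradicting (\ref{eq:strict}).

Conversely, let $\X$ satisfy the condition, and let $c\leq\alpha$ witness $P\in\Omega(\X\times Z)$. By compactness, $Z_0=\{z\mid\forall x\ c(x,z)<\alpha\}$ is open. Its complement is contained in $\exists P$, and is empty if $\Omega=\M_\alpha$. For $z\in Z_0$, the counter $c(\cdot,z)$ is bounded by some $\beta<\alpha$, and so has rank below $\alpha$. Apply Lemma \ref{lem:upper} over $Z_0$, and extend the resulting counter by the value $\alpha$. This shows $\exists P\in\Omega$.

The two-point space has stature $2$, and the limit ordinals closed under $\beta\mapsto\beta\oplus\beta$ are the powers of $\omega$. Let $\alpha=\omega^\gamma$, and let $s$ be the leading exponent of $\st{\X}$. The leading exponent of a natural product is the natural sum of the leading exponents. So the condition says that $s\oplus\eta<\gamma$ for all $\eta<\gamma$. Write $\gamma=\gamma'+\omega^\varepsilon$, where $\gamma'$ consists of the other terms. If $s\geq\omega^\varepsilon$, then the condition fails for $\eta=\gamma'$. If $s<\omega^\varepsilon$, then each $\eta<\gamma$ is at most $\gamma'+\rho$ for some $\rho<\omega^\varepsilon$, and $s\oplus\eta\leq\gamma'+(s\oplus\rho)<\gamma$. Finally, $s<\omega^\varepsilon$ iff $\st{\X}<\omega^{\omega^\varepsilon}$.
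\end{proof}
\end{proposition}

For quasi-Polish $\X$ and the classes $\Delta^0_2$ and $\Pi^0_2$, the next statement is due to \name{de Brecht} and \name{Pauly} \cite{noetherian}.

\begin{proposition}
\label{prop:infty}
Let $\Omega$ be $\M_\infty$ or $\M_\infty^\top$ over any base, or let $\Omega=\Sigma^0_2\vee\Pi^0_2$. Then $\X$ is $\Omega$-overt iff it is sober and Noetherian.
\begin{proof}
Necessity follows from Lemma \ref{lem:lower} (4), using (\ref{eq:strict}) and $\Sigma^0_2\vee\Pi^0_2\subseteq\Delta^0_3$.

Let $\X$ be sober and Noetherian. For open $W\subseteq X\times Z$ and open $U\subseteq X$, the set of those $z$ whose section $W^z$ equals $U$ is locally closed: the condition $U\subseteq W^z$ is open because $U$ is compact, and the condition $W^z\subseteq U$ is closed. Now let $P$ be simple on each of the locally closed sets $L_0,L_1,\ldots\subseteq X\times Z$. As $\X$ has countably many open sets, for each $N$ we can partition $Z$ into countably many locally closed cells on which the sections of $L_0,\ldots,L_N$ are constant. Call such a cell $T$ \emph{good} if these sections cover $X$. Then $X\times T$ is a finite union of rectangles $E\times T$ on which $P$ is simple, so $\exists P$ is simple on $T$ by (\ref{eq:sections}).

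If the $L_n$ cover $X\times\{z\}$, then $z$ lies in a good cell by Theorem \ref{theo:dbp}. So the good cells cover $Z$ if the $L_n$ witness $P\in\M_\infty$, and they cover $Z\setminus\exists P$ if the $L_n$ witness $P\in\M_\infty^\top$. This settles these two classes, and in particular $\Pi^0_2$. By Theorem \ref{theo:menger}, $\X$ is also $\Sigma^0_2$-overt. As projection commutes with unions, the last case follows.
\end{proof}
\end{proposition}

\section{The classification}
\label{sec:classification}

\begin{theorem}
\label{theo:table}
Let $\Omega$ be a Borel class with $\Omega\vee\Omega=\Omega$. Then the $\Omega$-overt spaces are given by the following table, in which each base is trivial or of the form $\Sigma^0_{<\lambda}$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
$\Omega$ & $\Omega$-overt spaces\\ \hline
$\Sigma^0_1$ & all\\
$\Delta^0_1$ & mildly compact\\
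$\Pi^0_1$, \ $\Sigma^0_1\vee\Pi^0_1$ & compact\\
$\Sigma^0_\xi$ with $\xi\geq3$ & countable\\
$\M_1$, $\M_1^\top$ over a proper base & countable and compact\\
$\Sigma^0_2$ & all open subspaces $\sigma$-relatively compact\\
$\M_\alpha$, $\M_\alpha^\top$ with $\alpha=\omega^{\gamma+\omega^\varepsilon}$ & Noetherian of stature below $\omega^{\omega^\varepsilon}$\\
$\M_\infty$, $\M_\infty^\top$, \ $\Sigma^0_2\vee\Pi^0_2$ & sober and Noetherian\\
any other class & finite
\end{tabular}
\end{center}
\end{theorem}

We first verify the rows that have not been treated yet. Then we show that infinite overt spaces exist only for the classes named in the table.

\begin{lemma}
\label{lem:one}
Let $\Omega$ be $\M_1$ or $\M_1^\top$ over a proper base $(\Lambda_n)_n$. Then $\X$ is $\Omega$-overt iff it is compact and $\exists^\X\Lambda_n\subseteq\Omega$ for all $n$. The latter condition holds if $\X$ is countable.
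\begin{proof}
Necessity follows from Lemma \ref{lem:lower} (3), (\ref{eq:strict}) and $\Lambda_n\subseteq\M_1$. For sufficiency, let $c\leq1$ witness $P\in\Omega(\X\times Z)$, and let $Z_0=\{z\mid\forall x\ c(x,z)=0\}$. By compactness, each $z\in Z_0$ has an open neighbourhood $V\subseteq Z_0$ such that $X\times V$ is covered by finitely many open sets on which $P$ is simple. Then $P$ is simple on $X\times V$, so $V\cap\exists P\in\Omega(V)$. By locality, $Z_0\cap\exists P\in\Omega(Z_0)$. If $\Omega=\M_1$, then $Z_0=Z$. Otherwise, extend a witnessing counter by the value $1$ on the closed set $Z\setminus Z_0\subseteq\exists P$. The last claim follows from (\ref{eq:sections}).
\end{proof}
\end{lemma}

\begin{proposition}
\label{prop:rows}
The first five rows of the table are correct.
\begin{proof}
Projections are open maps, which gives the first row.

If $(L_n)_n$ is an infinite clopen partition of $\X$ and the $A_n\subseteq Z$ are clopen, then $\bigcup_nL_n\times A_n$ is clopen. So $\Sigma^0_1\subseteq\exists^\X\Delta^0_1$. Conversely, suppose that $P$ is clopen and $\exists P$ is not. Take $z_k\in\exists P$ converging to some $z\notin\exists P$. The sections $P^{z_k}$ are non-empty and clopen, and each point of $\X$ has a neighbourhood that misses almost all of them. So the sets $\bigcup_{k\geq m}P^{z_k}$ are non-empty and clopen, and they decrease to $\emptyset$. Hence $\X$ is not mildly compact. This is the second row.

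Projection along a compact space preserves both open and closed sets. Together with Lemma \ref{lem:lower} (3), this gives the third row. Projection along a countable space is a countable union of sections, so it preserves $\Sigma^0_\xi$. The classes in the fourth and fifth row are Borel and contain $\Pi^0_2$. These rows therefore follow from Lemmata \ref{lem:uncountable} and \ref{lem:one}.
\end{proof}
\end{proposition}

\begin{lemma}
\label{lem:climb}
Fix a base and a class $\Omega$ with $\M_1\subseteq\Omega=\Omega\vee\Omega$. Assume that both are Borel, or that determinacy holds. Then one of the following is true:
\begin{enumerate}
\item $\M_\infty^\bot\subseteq\Omega$.
\item $\Omega$ is $\M_\alpha$ or $\M_\alpha^\top$, where $\alpha$ is $1$, a countable limit ordinal or $\infty$.
\item The base is trivial, and $\Omega$ is $\Sigma^0_1$ or $\Sigma^0_1\vee\Pi^0_1$.
\end{enumerate}
\begin{proof}
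We first show that there is a largest $\alpha\in[1,\omega_1)\cup\{\infty\}$ with $\M_\alpha\subseteq\Omega$. If $\M_\infty\not\subseteq\Omega$, then Lemma \ref{lem:wadge} gives $B\in\M_\infty(\Baire)$ with $\Omega^c\subseteq[B]$. By the Baire category theorem, each non-empty closed subset of $\Baire$ has a non-empty relatively open subset on which $B$ is simple. Removing such subsets transfinitely exhausts $\Baire$ at some countable stage $\beta$, and the stage at which a point is removed is a counter for $B$. Thus $\Omega\subseteq\M_\beta$, and $\M_{\beta+1}\not\subseteq\Omega$ by (\ref{eq:strict}). By locality, the set of countable $\alpha$ with $\M_\alpha\subseteq\Omega$ is closed under countable suprema. So it has a largest element.

\emph{Case A: $\M_\alpha^\bot\subseteq\Omega$.} If $\alpha=\infty$, then 1.\ holds. Otherwise, pick $P\in\M_{\alpha+1}(Z)\setminus\Omega(Z)$ with a counter $c\leq\alpha$. As $P\cap\{c<\alpha\}$ is in $\M_\alpha^\bot$, the set $P\cap\{c=\alpha\}$ is not in $\Omega$. Over a proper base this set would be in $\M_1$. So the base is trivial, and the set is closed. Hence $\Pi^0_1\not\subseteq\Omega$, and Lemma \ref{lem:wadge} gives $\Omega\subseteq\Sigma^0_1\subseteq\M_\alpha^\bot\subseteq\Omega$.

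\emph{Case B: $\M_\alpha^\bot\not\subseteq\Omega$.} By Lemma \ref{lem:wadge}, $\Omega\subseteq\M_\alpha^\top$. If this inclusion is strict, the same lemma gives $\Omega\subseteq\M_\alpha^\bot$, and so $\Omega=\M_\alpha$ by Lemma \ref{lem:classes}. It remains to consider $\alpha=\beta+1$ with $\beta\geq1$. Pick $P\in\M_\alpha^\bot(Z)\setminus\Omega(Z)$ with a witnessing counter $c$. As $P\cap\{c<\beta\}\in\M_\beta^\bot\subseteq\M_\alpha$, the set $P\cap\{c=\beta\}$ is not in $\Omega$. Over a proper base this set is in $\M_1^\bot\subseteq\M_2$, and over the trivial base it is in $D_2\subseteq\M_3$. So the base is trivial and $\alpha=2$. Then $\Omega$ contains $\Sigma^0_1\vee\Pi^0_1=\M_2^\top$, and hence equals this class.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theo:table}]
All rows but the last are given by Theorem \ref{theo:menger} and Propositions \ref{prop:limit}, \ref{prop:infty} and \ref{prop:rows}. Assume that some infinite $\X$ is $\Omega$-overt. We must show that $\Omega$ is named in one of these rows. By Proposition \ref{prop:limit}, this is so whenever alternative 2.\ or 3.\ of Lemma \ref{lem:climb} holds. Applying that lemma to the trivial base, we may therefore assume $\Sigma^0_2\subseteq\Omega$. As $\Omega$ is Borel, there is a least countable $\xi\geq3$ with $\Sigma^0_\xi\not\subseteq\Omega$. In each of the following cases we use Lemma \ref{lem:lower} (1) together with $\exists^\X\Omega\subseteq\Omega$.

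If $\xi=3$, then $D_2(\Sigma^0_2)\not\subseteq\Omega$, so $\Omega\subseteq\Sigma^0_2\vee\Pi^0_2$ by Lemma \ref{lem:wadge}. Equality holds if $\Pi^0_2\subseteq\Omega$. Otherwise, Lemma \ref{lem:wadge} gives $\Omega=\Sigma^0_2$.

If $\xi=\eta+1$ with $\eta\geq3$, then $\Pi^0_\eta\not\subseteq\Omega$, so $\Omega=\Sigma^0_\eta$ by Lemma \ref{lem:wadge}.

If $\xi$ is a limit, consider the base $\B=\Sigma^0_{<\xi}$. Then $\M_1\subseteq\Omega$ by locality. Since $\Sigma_\B=\Sigma^0_\xi$, we have $\M_\infty^\bot\not\subseteq\Omega$. So alternative 2.\ of Lemma \ref{lem:climb} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Combine Theorem \ref{theo:table} with Observation \ref{obs:basic}. Each family occurs, because we have determined the overt spaces for every class named in the table, and they always include the two-point discrete space.
\end{proof}

\begin{corollary}
Restricted to Polish spaces, the properties in Theorem \ref{theo:main} are: finite, countable and compact, countable, compact, mildly compact, $\sigma$-compact, and the trivial property.
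\begin{proof}
Noetherian Hausdorff spaces are finite. In a metrizable space, relatively compact sets have compact closures, and $\sigma$-compactness passes to open subspaces.
\end{proof}
\end{corollary}

\begin{corollary}
\label{corr:notmenger}
There is no Borel $\Omega$ for which the $\Omega$-overt or the $\Omega$-compact quasi-Polish spaces are exactly the Menger spaces, the Hurewicz spaces or the $\sigma$-compact spaces.
\begin{proof}
These three properties hold for the two-point discrete space, so Theorem \ref{theo:main} would apply. They hold for $\mathbb{N}$, which excludes families 1, 2, 3, 5 and 6. They hold for the compact quasi-Polish space obtained by adding a least point to $\Baire$, which excludes families 4 and 7. They fail for $\Baire$, which excludes family 8.
\end{proof}
\end{corollary}

\section{Beyond Borel truth values}
\label{sec:ad}

In this section we work in $\mathrm{ZF}+\mathrm{DC}+\mathrm{AD}$. The preceding sections remain valid, since our arguments need only dependent choice and the results quoted on Noetherian spaces concern countable objects. We use two standard consequences of determinacy: Wadge reducibility $\leq_W$ is well-founded, and each non-self-dual Wadge class of subsets of $\Baire$ has a universal set in the usual sense. Let $\leq_B$ denote reducibility by Borel maps $\Baire\to\Baire$. We also use a theorem of \name{Andretta} and \name{Martin} \cite{andretta}: if $A$ is not Borel and $A\leq_B\Baire\setminus A$, then $\Baire$ has a partition into Borel sets $E_0,E_1,\ldots$ with $A\cap E_n<_BA$ for all $n$.

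\begin{theorem}[$\mathrm{ZF}+\mathrm{DC}+\mathrm{AD}$]
\label{theo:ad}
For quasi-Polish spaces, Theorem \ref{theo:main} and Corollary \ref{corr:notmenger} hold without the assumption that $\Omega$ is Borel.
\begin{proof}
It suffices to treat overtness in Theorem \ref{theo:main}. Let $\Omega=\Omega\vee\Omega$, and assume that some infinite quasi-Polish space is $\Omega$-overt. If $\Omega$ omits some $\Sigma^0_\xi$, then the proof of Theorem \ref{theo:table} applies unchanged. So let $\Omega$ contain all Borel sets.

Call a class \emph{stable} if it is closed under preimages by Borel maps between subspaces of $\Baire$. Stable classes contain all Borel sets. A Borel surjection $\X\to\Y$ between quasi-Polish spaces lifts to a Borel map on names, and hence gives $\exists^\Y\Gamma\subseteq\exists^\X\Gamma$ for stable $\Gamma$. Such a surjection exists if $\X$ is uncountable, and also if $\X$ is infinite and $\Y$ is countable (with $\Y$ non-empty). Thus if $\Omega$ is stable, the $\Omega$-overt quasi-Polish spaces are the countable ones or all of them. Assume from now on that $\Omega$ is not stable.

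Call a class \emph{good} if it is stable, has a universal set and is contained in $\Omega$. Call a proper base good if all its terms are. If $\Gamma$ is good, then so is $\Gamma_\sigma$. Indeed, for $A_n\in\Gamma$, the set $\bigcup_nL_n\times A_n$ from the proof of Lemma \ref{lem:lower} (1) is a Borel preimage of the universal set of $\Gamma$, so its projection is in $\Omega$. The class $\Gamma^c$ is good as well, since otherwise Lemma \ref{lem:wadge} would give $\Omega=\Gamma$. Therefore $\Lambda_0=\Gamma_\sigma$ and $\Lambda_{n+1}=(\Lambda_n\vee\Lambda_n^c)_\sigma$ define a good base. More generally, given good classes $\Gamma_0,\Gamma_1,\ldots$, we can join in $\Gamma_n$ at step $n$ to obtain a good base for which all their members are simple.

Let $\mathcal{D}$ consist of the subsets of $\Baire$ that are Borel or belong to a good class. It is closed under complements.

\emph{Case 1: For some good base $\B$, all sets in $\mathcal{D}$ are simple.} The class $\Sigma_\B$ is stable, and its universal set is not simple. So $\Sigma_\B\not\subseteq\Omega$. By Lemma \ref{lem:lower} (1) and Lemma \ref{lem:climb}, $\Omega$ is $\M_\alpha$ or $\M_\alpha^\top$, where $\alpha$ is $1$, a limit or $\infty$. For $\alpha\neq1$, apply Proposition \ref{prop:limit} or \ref{prop:infty}. For $\alpha=1$, apply Lemma \ref{lem:one}. By stability, the condition $\exists^\X\Lambda_n\subseteq\Omega$ holds for all uncountable quasi-Polish spaces or for none. So we obtain the compact or the countable compact spaces.

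\emph{Case 2: There is no such base.} We derive a contradiction. First, $\mathcal{D}$ is closed under countable unions. To see this, let $A_0,A_1,\ldots\in\mathcal{D}$ be not all Borel. They are simple for a single good base, and some $C\in\mathcal{D}$ is not. Then $C$ belongs to a good class $\Gamma$, and $A_k\leq_WC$ for all $k$ by Lemma \ref{lem:wadge}. So $\bigcup_kA_k\in\Gamma_\sigma$.

Since $\mathcal{D}\subseteq\Omega(\Baire)$ and the latter is a surjective image of $\Baire$, there is a $\leq_W$-minimal set $A\notin\mathcal{D}$. Suppose that $A\leq_B\Baire\setminus A$. Then the sets $A\cap E_n$ from the theorem of Andretta and Martin are strictly below $A$ for $\leq_W$, by Lemma \ref{lem:wadge}. So they lie in $\mathcal{D}$, and hence so does $A$, which is false. Thus $A\not\leq_B\Baire\setminus A$. By Lemma \ref{lem:wadge}, $B\leq_BA$ therefore implies $B\leq_WA$. As Borel maps $Z\to\Baire$ extend to Borel maps on $\Baire$, the class $[A]$ is stable and has a universal set. The same holds for $[A]^c$.

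Neither of these two classes is contained in $\Omega$, because $A\notin\mathcal{D}$. So $\Omega\subseteq[A]\cap[A]^c$. This inclusion is strict, as $\Omega$ is not stable. Lemma \ref{lem:wadge} now gives a set $B\subseteq\Baire$ in $[A]\cap[A]^c$ with $\Omega^c\subseteq[B]$. Then $B<_WA$, so $B\in\mathcal{D}$, and $B$ belongs to some class $\Gamma\subseteq\Omega$ with a universal set. It follows that $\Gamma^c\subseteq\Omega^c\subseteq\Gamma$, which is impossible.
\end{proof}
\end{theorem}

Two problems are not addressed here. One is the classification for admissible represented spaces without a countable base. The other is to determine which oracles are needed to compute the quantifiers.

\end{document}
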